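\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\qb}{\overline{\Q}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\mumax}{\widehat{\mu}_{\mathrm{max}}}
\newcommand{\mumin}{\widehat{\mu}_{\mathrm{min}}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\dg}{\widehat{deg}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\title{Optimal bounds for the absolute minimum of a tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The absolute minimum $\Lambda$ of hermitian adelic bundles is not
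multiplicative under tensor product. We show that the best constant,
independent of $E_1$, in the inequality
$\prod_i\Lambda(E_i)\le C\Lambda(E_1\otimes\cdots\otimes E_N)$ of Gaudron and
R\'emond is $\prod_{i\ge2}e^{H_{n_i}-1}/\sqrt{n_i}$, where $n_i=\dim E_i$ and
$H_n$ is the harmonic number. We also give the optimal form of their inequality
mixing minima and maximal slopes. Optimality comes from an absolute
Minkowski--Hlawka theorem with coefficients. When all $N$ factors have
dimension $2$, the best constant drops to $(e/2)^{\lfloor N/2\rfloor/2}$. This
follows from a slope inequality for matrix pencils, which also refines the
additivity of maximal slopes when one factor has dimension $2$.
\end{abstract}

\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{MSC 2020: 11G50 (14G40, 11H06, 15A22).}
\footnotetext{\textbf{Keywords}: hermitian adelic bundle, absolute minimum,
tensor product, Minkowski--Hlawka theorem, Harder--Narasimhan filtration,
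matrix pencil.}}

\section{Introduction}

This article measures how far the absolute minimum of a tensor product can
fall below the product of the absolute minima of its factors.

A hermitian adelic bundle, or simply a \emph{bundle}, is a finite-dimensional
vector space $E$ over a number field with a suitable norm at each place. Over
$\Q$ this amounts to a euclidean lattice. The \emph{absolute minimum}
$\Lambda(E)$ is the infimum of the multiplicative heights of the nonzero
vectors of $E\otimes\qb$. The \emph{slope} $\hmu(E)$ generalizes minus the
logarithm of the covolume of a lattice divided by its rank, and $\mumax(E)$ is
the largest slope of a nonzero subspace. A theorem of Zhang~\cite{Zh} links
these numbers: if $\dim E=n$, then
\begin{equation}\label{zhang}
1\le\Lambda(E)e^{\mumax(E)}\le c_n:=e^{(H_n-1)/2},\qquad
H_n=1+\frac12+\cdots+\frac1n.
\end{equation}
Gaudron and R\'emond~\cite[Theorem~1.3]{GR} used it to prove
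\begin{equation}\label{central}
\Lambda(E)e^{-\mumax(F)}\le\Lambda(E\otimes F),
\end{equation}
and they deduced one estimate for the maximal slope of a tensor product and
one for its minimum. The first, like those of Chen~\cite{Ch},
Andr\'e~\cite{An} and Bost--Chen~\cite{BC}, has now been superseded: Chen and
Yuan~\cite{CY} have proved Bost's conjecture
$\mumax(E\otimes F)=\mumax(E)+\mumax(F)$. The second concerns the constant
$$C(n_1,\ldots,n_N):=\sup\left\{
\frac{\Lambda(E_1)\cdots\Lambda(E_N)}{\Lambda(E_1\otimes\cdots\otimes E_N)}\,;\
\dim E_i=n_i\right\}$$
and reads (see \cite[Corollaries~1.4 and~5.4]{GR})
\begin{equation}\label{old}
C(n_1,\ldots,n_N)\le c_{n_2}\cdots c_{n_N}\le\sqrt{n_2\cdots n_N}.
\end{equation}
Here an error term is unavoidable, since $C(n,m)>1$ for $n,m\ge2$
by~\cite[Theorem~1.5]{GR}. To our knowledge \eqref{old} has remained the best
bound, and no nontrivial value of $C$ was known.

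We begin with the best lower bound for $\Lambda(E\otimes F)$ that follows from
bounds on the minima and the maximal slopes of the two factors.

\begin{theo}\label{Ttwo}
Let $n,m\ge1$ be integers and $a,b,s,t$ positive real numbers. Let $E$ and $F$
range over the bundles of dimensions $n$ and $m$ such that $\Lambda(E)\ge a$,
$\Lambda(F)\ge b$, $e^{-\mumax(E)}\ge s$ and $e^{-\mumax(F)}\ge t$. Then
$$\inf\Lambda(E\otimes F)=\min_{1\le r\le\min(n,m)}
\sqrt r\,\max\Big(\frac a{c_r},s\Big)\max\Big(\frac b{c_r},t\Big).$$
\end{theo}

This contains \eqref{central} because $c_r\le\sqrt r$. Next we find the best
constant in \eqref{old}. Put
$$\kappa_n:=\frac{c_n^2}{\sqrt n}=\frac{e^{H_n-1}}{\sqrt n}\cdotp$$

\begin{theo}\label{Tmain}
For all $N\ge2$ and $n_1,\ldots,n_N\ge1$ we have
$$C(n_1,\ldots,n_N)\le\kappa_{n_2}\cdots\kappa_{n_N},$$
with equality whenever $n_1\ge n_2\cdots n_N$. In particular
$C(n,m)=\kappa_{\min(n,m)}$ for all $n,m\ge1$.
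\end{theo}

For example $C(2,2)=\sqrt{e/2}$. For $n\ge2$ we have $\kappa_n<c_n$, and the
ratio $\kappa_n/c_n$ decreases to $0.809\ldots$ as $n$ grows.

The lower bounds for $\Lambda$ in these two theorems are easy: we follow the
proof of \eqref{central} in~\cite{GR}, applying \eqref{zhang} to both factors
instead of one. The real content is that they cannot be improved. This rests
on the following Minkowski--Hlawka theorem with coefficients.

\begin{theo}\label{Tmh}
Let $n\ge1$, let $R$ and $R'$ be nonzero bundles and let $\varepsilon>0$.
There is a bundle $V$ of dimension $n$ and slope $0$ such that
$$\Lambda(V\otimes R)\ge(1-\varepsilon)c_n\Lambda(R)\quad\text{and}\quad
\Lambda(V^\vee\otimes R')\ge(1-\varepsilon)c_n\Lambda(R').$$
\end{theo}

When $R$ is a line, the first inequality alone says that $c_n$ is optimal in
\eqref{zhang}, which Gaudron and R\'emond proved in~\cite{GRS}. Like them (see
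also \cite[Theorem~3.3]{GR}), we change the norms above a large prime. To
handle $V$, its dual and the coefficients together, we repeat this operation
many times, so as to decrease a quadratic function of the successive slopes of
a high symmetric power.

The extremal examples for Theorem~\ref{Tmain} have one factor of large
dimension. When $N\ge3$ and the dimensions are equal, the problem is of a
different nature. We solve it for \emph{planes}, that is, bundles of
dimension $2$.

\begin{theo}\label{Tplanes}
For $N$ factors of dimension $2$ we have
$$C(2,\ldots,2)=\kappa_2^{\lfloor N/2\rfloor}=(e/2)^{\lfloor N/2\rfloor/2}.$$
\end{theo}

The loss per factor is thus $(e/2)^{1/4}=1.079\ldots$, against
$e^{1/4}=1.284\ldots$ in \eqref{old}. The proof requires an estimate for all
the subspaces of a tensor product, and not only for its lines. The same
estimate refines Bost's conjecture when one factor is a plane. For
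$\theta\ge0$ put
$$\sigma_\theta(E):=\sup\{\hmu(U)-\theta\log\dim U\,;\
0\ne U\subset E\otimes\qb\}.$$
This number interpolates between $\mumax(E)$, for $\theta=0$, and
$-\log\Lambda(E)$, for $\theta\ge1/2$.

\begin{theo}\label{Ttheta}
The equality
$\sigma_\theta(P\otimes R)=\sigma_\theta(P)+\sigma_\theta(R)$ holds for every
plane $P$ and every nonzero bundle $R$ if and only if $\theta\le1/4$.
\end{theo}

This yields further exact values of $C$ (Corollary~\ref{Cmixed}). We do not
determine $C$ for every list of dimensions. For $N\ge3$ factors of the same
dimension $n\ge3$, the results below only place it between
$\kappa_n^{\lfloor N/2\rfloor}$ and $\kappa_n^{N-1}$. The lower bound would be
exact for even $N$ if $\sigma_{1/4}$ were additive in all dimensions, and we
do not know whether it is. None of our proofs uses~\cite{CY}.

\section{Background on slopes}

\subsection{Bundles and heights}\label{bundles}
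We follow the conventions of~\cite[\S2]{GR}. Let $K\subset\qb$ be a number
field. For a place $v$ of $K$, let $|\cdot|_{2,v}$ be the hermitian norm on
$\CC_v^n$ if $v$ is archimedean and the maximum norm otherwise. These norms
make $K^n$ into the \emph{standard bundle} $I_n$. A bundle over $K$ is a
$K$-vector space $E$ with norms $\|\cdot\|_v$ on the spaces $E\otimes\CC_v$
which, in some basis, are given by $x\mapsto|a_vx|_{2,v}$ for an invertible
adelic matrix $(a_v)$. Subspaces, quotients, duals, direct sums, tensor
products and exterior powers carry their usual structures. All the invariants
we consider are unchanged by extension of $K$. We therefore enlarge $K$
freely, and vectors, subspaces and linear maps are taken over $\qb$.

Put $d_v=[K_v:\Q_v]/[K:\Q]$. These numbers add up to $1$ over the places above
a given place of $\Q$. The logarithmic height of $x\ne0$ is
$h(x)=\sum_vd_v\log\|x\|_v$, so that $\log\Lambda(E)=\inf h(x)$. The height
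$h(\varphi)$ of a nonzero linear map is defined in the same way with operator
norms. We call $\varphi$ a \emph{contraction} if $\|\varphi\|_v\le1$ for all
$v$. To \emph{scale} a bundle by $t>0$ is to multiply its archimedean norms by
$t$; this multiplies $\Lambda$ by $t$. We have
$\Lambda(E\oplus F)=\min(\Lambda(E),\Lambda(F))$ and
$\Lambda(E\otimes F)\le\Lambda(E)\Lambda(F)$.

\subsection{Slopes}\label{slopes}
The degree $\dg E$ is minus the height of a generator of $\det E$, and
$\hmu(E)=\dg E/\dim E$. The slope is additive under tensor product and changes
sign under duality. For a subspace $U$ with annihilator
$U^\perp\subset E^\vee$, and for an isomorphism $\varphi\colon E\to F$, we have
\begin{equation}\label{degrees}
\dg U=\dg E-\dg(E/U)=\dg E+\dg U^\perp,\qquad\dg E=\dg F+h(\det\varphi).
\end{equation}
In particular $\hmu(E)\le\hmu(F)$ if $\varphi$ is a bijective contraction.

Let $\mu_1\ge\cdots\ge\mu_{\dim E}$ be the successive slopes of $E$, that is,
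the slopes of the graded pieces of its Harder--Narasimhan filtration, repeated
according to their dimensions. We use the following standard facts
(see~\cite{Ga}). The last one, $\mumin(E)=-\mumax(E^\vee)$, is the least slope
of a nonzero quotient of $E$. More generally
\begin{equation}\label{minimax}
\mu_j=\max\{\mumin(U)\,;\ U\subset E,\ \dim U\ge j\}.
\end{equation}
When $\mu_j>\mu_{j+1}$, the filtration has a member of dimension $j$, whose
degree is $\mu_1+\cdots+\mu_j$. A nonzero proper subspace $U$ belongs to the
filtration if and only if $\mumin(U)>\mumax(E/U)$. Finally, the dual form of
\cite[Corollary~1.4]{GR} is
\begin{equation}\label{tensormin}
\mumin(E_1\otimes\cdots\otimes E_N)\ge
\sum_{i=1}^N\Big(\mumin(E_i)-\frac12\log\dim E_i\Big).
\end{equation}

\subsection{Symmetric powers}\label{sym}
We give $S^\ell E$ the quotient norms of $E^{\otimes\ell}$. If
$e_1,\ldots,e_n$ is an orthonormal basis at $v$, the monomials
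$e_1^{i_1}\cdots e_n^{i_n}$ form an orthogonal basis. Their norm is $1$ if $v$
is finite and $\sqrt{i_1!\cdots i_n!/\ell!}$ otherwise. Evaluation at a nonzero
vector $x\in E$ is a nonzero linear form on $S^\ell(E^\vee)$, of norm at most
$\|x\|_v^\ell$ at each place. Hence
\begin{equation}\label{eval}
\mumin(S^\ell(E^\vee))\le\ell\log\Lambda(E).
\end{equation}
This is asymptotically an equality. By~\cite[Theorem~1.6]{Ba}, a consequence
of Zhang's arithmetic ampleness criterion,
\begin{equation}\label{ample}
\lim_{\ell\to\infty}\frac1\ell\,\mumin(S^\ell(E^\vee))=\log\Lambda(E).
\end{equation}

\section{A Minkowski--Hlawka theorem with coefficients}

Theorem~\ref{Tmh} is trivial for $n=1$. In this section we assume $n\ge2$ and
put $G=\SL_n$.

\subsection{Twisting}
Let $M$ be a nonzero bundle with an algebraic linear action of $G$, not
assumed to be isometric. A \emph{twist} is a family $\gamma=(\gamma_v)$ indexed
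by the places of a large enough number field $K$, with $\gamma_v\in G(K_v)$
and $\gamma_v=1$ for almost all $v$. We write $M^\gamma$ for the space $M$ with
the norms $x\mapsto\|\gamma_vx\|_v$. If $U$ is a $G$-stable subspace, then $G$
acts trivially on $\det U$ and on $\det M$. The degrees of $U$, $M$ and $M/U$
are therefore unchanged by twisting. We show that these degrees are the only
obstruction to increasing the minimal slope.

\begin{prop}\label{Ptwist}
Let $\beta$ be a real number such that $\hmu(M/U)\ge\beta$ for every
$G$-stable subspace $U\ne M$. For every $\varepsilon>0$ there is a twist
$\gamma$ with $\mumin(M^\gamma)\ge\beta-\varepsilon$.
\end{prop}

\begin{proof}
Consider the one-parameter subgroup
$\lambda(z)=\mathrm{diag}(z,z^{-1},1,\ldots,1)$. Fix a basis of $M$ made of
eigenvectors for $\lambda$, and an integer $w\ge1$ bounding the absolute values
of their weights. Put
$$D=\dim M,\qquad\eta=\varepsilon/D,\qquad\tau=\eta/(8D^2w^2).$$
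Given a twist $\gamma$, let $\mu_1\ge\cdots\ge\mu_D$ be the successive slopes
of $M^\gamma$, and put $\delta_j=\mu_j-\mu_{j+1}$ and
$\Theta(\gamma)=\sum_j\mu_j^2$. When $\delta_j>0$, let $U_j$ be the member of
dimension $j$ of the Harder--Narasimhan filtration of $M^\gamma$. Call $\gamma$
\emph{good} if $U_j$ is $G$-stable whenever $\delta_j\ge\eta$.

A good twist has the required property. Indeed, let $j$ be the last index with
$\delta_j\ge\eta$, and take $j=0$, $U_0=0$ if there is none. The mean of
$\mu_{j+1},\ldots,\mu_D$ is $\hmu(M/U_j)\ge\beta$, and it is at most
$\mu_D+D\eta$. As $\Theta\ge0$, it now suffices to show that, if $\gamma$ is
not good, there is a twist $\gamma'$ with
\begin{equation}\label{descent}
\Theta(\gamma')\le\Theta(\gamma)-\tau\eta.
\end{equation}

For each $j$ with $\delta_j>0$, let $u_j\in\wedge^jM$ generate $\det U_j$. Let
$N_j$ be the span of the orbit $G(\qb)u_j$ and $e_j$ the largest weight of
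$\lambda$ on $N_j$. These weights are integers with sum $0$, so $e_j\ge0$. If
$e_j=0$, then $\lambda$ acts trivially on $N_j$. So does $G(\qb)$, whose proper
normal subgroups are central, and $U_j$ is then $G$-stable. Since $\gamma$ is
not good, there is thus an index $j$ with $\delta_j\ge\eta$ and $e_j\ge1$.

For each $j$, the elements $g\in G(\qb)$ such that $gu_j$ has a nonzero
component of weight $e_j$ form a nonempty Zariski open set. Choose $g$ in all
these sets, and enlarge $K$ so that all the data are defined over it. Then
choose a prime $p$ so large that, at every place $v\mid p$:
\begin{itemize}
\item $\gamma_v=1$, the fixed basis of $M$ is orthonormal, and $g$ acts on $M$
by an isometry;
\item the nonzero coordinates of the vectors $u_j$ and $gu_j$, in the induced
bases of $\wedge^jM$, are units.
\end{itemize}
Pick a rational number $q$ with $t:=q\log p\in[\tau,2\tau]$ and adjoin
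$\pi=p^{-q}$ to $K$, so that $|\pi|_v=e^t$ for $v\mid p$. Define
$\gamma'_v=\lambda(\pi)g$ for $v\mid p$ and $\gamma'_v=\gamma_v$ elsewhere.

In passing from $M^\gamma$ to $M^{\gamma'}$, only the norms above $p$ change,
by factors between $e^{-wt}$ and $e^{wt}$. The slope of every subquotient
therefore changes by at most $wt$. By \eqref{minimax}, the new successive
slopes satisfy $|\mu'_j-\mu_j|\le wt$. Above $p$, the norm of $u_j$ goes from
$1$ to $e^{te_j}$, so the degree of $U_j$ decreases by $te_j$. Put
$\Delta_j=\sum_{i\le j}(\mu'_i-\mu_i)$. Then $\Delta_D=0$, and summation by
parts gives
$$\Theta(\gamma')-\Theta(\gamma)=2\sum_{j<D}\delta_j\Delta_j
+\sum_{j\le D}(\mu'_j-\mu_j)^2.$$
If $\delta_j\le2wt$, then $\delta_j\Delta_j\le2Dw^2t^2$. If $\delta_j>2wt$,
then for the new norms
$$\mumin(U_j)\ge\mu_j-wt>\mu_{j+1}+wt\ge\mumax(M/U_j).$$
In this case $U_j$ also belongs to the filtration of $M^{\gamma'}$, whence
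$\Delta_j=-te_j\le0$. Our choice of $\tau$ gives $4D^2w^2t\le\eta$. In
particular $2wt<\eta$, so the index found above has
$\delta_j\Delta_j\le-\eta t$. Altogether
$$\Theta(\gamma')-\Theta(\gamma)\le-2\eta t+4D^2w^2t^2\le-\eta t,$$
which proves \eqref{descent}.
\end{proof}

\subsection{Equivariant quotients}
For $\bk=(k_1,\ldots,k_n)\in\NN^n$ with sum $\ell$, write
$\binom\ell\bk=\ell!/(k_1!\cdots k_n!)$. The harmonic number enters through the
following lemma.

\begin{lemma}\label{Lweights}
Let $Q$ be a nonzero polynomial representation of $\GL_n(\CC)$, homogeneous of
degree $\ell\ge1$, with weight spaces $Q_\bk$. Then
$$\sum_\bk\frac{\dim Q_\bk}{\dim Q}\log\binom\ell\bk
\ge\ell(H_n-1)-n-n\log(\ell+1).$$
\end{lemma}

\begin{proof}
We may assume $Q$ irreducible. Put $\phi(u)=-u\log u$. In view of the classical
bound $\log\binom\ell\bk\ge\ell\sum_i\phi(k_i/\ell)-n\log(\ell+1)$, it suffices
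to prove, for each $i$, that
\begin{equation}\label{entropy}
\sum_\bk\frac{\dim Q_\bk}{\dim Q}\,\phi(k_i/\ell)\ge\frac{H_n-1}n-\frac1\ell\cdotp
\end{equation}
Let $r_1,\ldots,r_s$ be the column lengths of the Young diagram of $Q$; their
sum is $\ell$. Then $Q$ is the subrepresentation of
$\wedge^{r_1}\CC^n\otimes\cdots\otimes\wedge^{r_s}\CC^n$ generated by the unit
vector $\xi=\bigotimes_\nu(e_1\wedge\cdots\wedge e_{r_\nu})$. The standard
basis of this tensor product is indexed by the lists $(J_1,\ldots,J_s)$ of
subsets of $\{1,\ldots,n\}$ with $|J_\nu|=r_\nu$. The weight $\bk$ of a basis
vector is given by $k_i=|\{\nu\,;\ i\in J_\nu\}|$.

For a unitary matrix $g$, the squared moduli of the coordinates of $g\xi$ form
a probability law on these lists. By Schur's lemma, the Haar average of the
orthogonal projections onto the lines $\CC g\xi$ is $1/\dim Q$ times the
orthogonal projection onto $Q$. The left side of \eqref{entropy} is thus the
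Haar average of the expectation $\mathbf E\,\phi(Y)$, where $Y=k_i/\ell$.

For fixed $g$ the sets $J_\nu$ are independent, and $J_\nu$ contains $i$ with
probability $\sum_{j\le r_\nu}|g_{ij}|^2$. Hence $Y$ has mean
$y=\sum_jp_j|g_{ij}|^2$, where the numbers $p_j=|\{\nu\,;\ r_\nu\ge j\}|/\ell$
have sum $1$, and variance at most $y/\ell$. If $y>0$, then
$\mathbf E\,Y\log(Y/y)\le\mathbf E\,Y(Y/y-1)\le1/\ell$. With the concavity of
$\phi$, this gives
$$\mathbf E\,\phi(Y)\ge\phi(y)-\frac1\ell
\ge\sum_jp_j\phi(|g_{ij}|^2)-\frac1\ell,$$
which also holds if $y=0$. Finally, the Haar average of $\phi(|g_{ij}|^2)$ is
$(n-1)\int_0^1\phi(u)(1-u)^{n-2}\,du=(H_n-1)/n$.
\end{proof}

\begin{lemma}\label{Lquot}
Let $R$ be a bundle with $\Lambda(R)=1$ and let $\varepsilon>0$. Let $G$ act on
$S^\ell(I_n\otimes R^\vee)$ through $I_n$. For $\ell$ large enough, every
nonzero quotient $Q$ of this bundle by a $G$-stable subspace satisfies
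$\hmu(Q)\ge\ell(\log c_n-\varepsilon)$.
\end{lemma}

\begin{proof}
By the description of the norms in \S\ref{sym}, $S^\ell(I_n\otimes R^\vee)$ is
the direct sum, as a bundle, of the spaces
$$M_\bk=S^{k_1}(R^\vee)\otimes\cdots\otimes S^{k_n}(R^\vee)\quad
\text{scaled by }\binom\ell\bk^{-1/2}\qquad(k_1+\cdots+k_n=\ell).$$
By \eqref{ample} there is a constant $c$ with
$\mumin(S^k(R^\vee))\ge-\varepsilon k/2-c$ for all $k\ge0$. Since
$\dim S^k(R^\vee)\le(k+1)^{\dim R}$, inequality \eqref{tensormin} gives
$$\mumin(M_\bk)\ge\frac12\log\binom\ell\bk-\frac{\varepsilon\ell}2
-O(\log(\ell+1)),$$
uniformly in $\bk$. The $M_\bk$ are the weight spaces of the diagonal torus of
$G$, so a stable subspace is the sum of its intersections with them. Hence $Q$
is the direct sum, as a bundle, of quotients $Q_\bk$ of the $M_\bk$, and
$$\hmu(Q)\ge\sum_\bk\frac{\dim Q_\bk}{\dim Q}\,\mumin(M_\bk).$$
Scalar matrices act by homotheties, so $Q\otimes\CC$ is a polynomial
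representation of $\GL_n(\CC)$ of degree $\ell$. We conclude with
Lemma~\ref{Lweights}.
\end{proof}

\subsection{Proof of Theorem~\ref{Tmh}}
After scaling, we may assume $\Lambda(R)=\Lambda(R')=1$. Consider
$M=M_1\oplus M_2$, where
$$M_1=S^\ell(I_n^\vee\otimes R^\vee),\qquad M_2=S^\ell(I_n\otimes R'^\vee).$$
Lemma~\ref{Lquot} applies to $M_2$. It also applies to $M_1$, because the dual
basis identifies $I_n^\vee$ isometrically with $I_n$, and the two actions differ
by an automorphism of $G$. Take $\ell$ large enough for both. If $U\subset M$
is $G$-stable, then $M_1/(U\cap M_1)\to M/U$ is an injective contraction with
cokernel $M_2/\mathrm{pr}_2(U)$. Therefore
$$\dg(M/U)\ge\dg\big(M_1/(U\cap M_1)\big)+\dg\big(M_2/\mathrm{pr}_2(U)\big)
\ge\ell(\log c_n-\varepsilon)\dim(M/U).$$
Proposition~\ref{Ptwist} provides a twist with
$\mumin(M^\gamma)\ge\ell(\log c_n-2\varepsilon)$. The bundle $V=I_n^\gamma$ has
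slope $0$. As $\gamma_v$ is an isometry from $V$ to $I_n$ at the place $v$, we
have
$$M^\gamma=S^\ell\big((V\otimes R)^\vee\big)\oplus
S^\ell\big((V^\vee\otimes R')^\vee\big).$$
Both summands have minimal slope at least $\mumin(M^\gamma)$. By \eqref{eval},
$\Lambda(V\otimes R)$ and $\Lambda(V^\vee\otimes R')$ are at least
$e^{-2\varepsilon}c_n$. Since $\varepsilon$ is arbitrary, the theorem
follows.\qed

\section{Minima of tensor products}

\subsection{Two factors}
The next lemma is the key step of the proof of \eqref{central}
in~\cite[\S5.2]{GR}; it goes back to Kitaoka~\cite[Chapter~7]{Ki}.

\begin{lemma}\label{Lrank}
Let $x\in E\otimes F$ be a tensor of rank $r\ge1$, and let $U\subset E$ and
$U'\subset F$ be the subspaces of dimension $r$ such that $x\in U\otimes U'$.
Then $h(x)\ge\frac12\log r-\hmu(U)-\hmu(U')$.
\end{lemma}

\begin{proof}
View $x$ as an isomorphism $U^\vee\to U'$. At a finite place
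$\|\det x\|_v\le\|x\|_v^r$. At an archimedean place $\|x\|_v^2$ is the sum of
the squares of the singular values, so
$\|\det x\|_v\le(\|x\|_v/\sqrt r)^r$. Now apply \eqref{degrees}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ttwo}]
Put $a_r=\max(a/c_r,s)$ and $b_r=\max(b/c_r,t)$. If $U\subset E$ has dimension
$r$, then \eqref{zhang} gives $a\le\Lambda(U)\le c_re^{-\hmu(U)}$, and so
$e^{-\hmu(U)}\ge a_r$. The same holds in $F$ with $b_r$. Lemma~\ref{Lrank} then
yields $\Lambda(E\otimes F)\ge\min_r\sqrt r\,a_rb_r$.

Conversely, fix $r\le\min(n,m)$ and $0<\varepsilon<1$. Theorem~\ref{Tmh} with
$R=R'=I_1$ gives a bundle $V$ of dimension $r$ such that $\Lambda(V)$ and
$\Lambda(V^\vee)$ are at least $(1-\varepsilon)c_r$. Let $E_0$ be $V$ scaled by
$a_r/(1-\varepsilon)$, and let $F_0$ be $V^\vee$ scaled by
$b_r/(1-\varepsilon)$. Then $\Lambda(E_0)\ge c_ra_r\ge a$, and
$e^{-\mumax(E_0)}\ge a_r\ge s$ by \eqref{zhang}; likewise for $F_0$. The
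identity in $V\otimes V^\vee$ has height $\frac12\log r$, so
$$\Lambda(E_0\otimes F_0)\le(1-\varepsilon)^{-2}\sqrt r\,a_rb_r.$$
To reach the dimensions $n$ and $m$, take direct sums of $E_0$ and $F_0$ with
lines of sufficiently large height. This preserves all these inequalities.
\end{proof}

\subsection{Several factors}
The function $C$ is symmetric and $C(1,\ldots,1)=1$. Adding lines of large
height shows that it is nondecreasing in each variable. The coefficients in
Theorem~\ref{Tmh} serve to prove the following property.

\begin{prop}\label{Pedge}
For all $N\ge2$ and $d\ge1$ we have
$$C(dn_1,dn_2,n_3,\ldots,n_N)\ge\kappa_d\,C(n_1,\ldots,n_N).$$
In particular $C(n,\ldots,n)\ge\kappa_n^{\lfloor N/2\rfloor}$.
\end{prop}

\begin{proof}
Given $E_1,\ldots,E_N$, apply Theorem~\ref{Tmh} in dimension $d$ with $R=E_1$
and $R'=E_2$. Replace $E_1$ by $V\otimes E_1$ and $E_2$ by
$V^\vee\otimes E_2$. The product of the minima is multiplied by at least
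$(1-\varepsilon)^2c_d^2$. The minimum of the tensor product is multiplied by at
most $\Lambda(V\otimes V^\vee)\le\sqrt d$. For the last assertion, start from
$(1,\ldots,1)$ and group the indices in pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
The sequence $(\kappa_n)$ is increasing, because $\log(1+1/n)<2/(n+1)$.
Theorem~\ref{Ttwo} therefore gives
$\Lambda(E)\Lambda(F)\le\kappa_{\dim F}\Lambda(E\otimes F)$, and the upper bound
follows by induction on $N$. For the lower bound, start from $(1,\ldots,1)$ and
apply Proposition~\ref{Pedge} to the indices $1$ and $i$ with $d=n_i$,
successively for $i=2,\ldots,N$. We obtain
$C(n_2\cdots n_N,n_2,\ldots,n_N)\ge\kappa_{n_2}\cdots\kappa_{n_N}$, and we
conclude by monotonicity in the first variable.
\end{proof}

\section{Tensoring with a plane}

Put $B=1/(4\log2)=0.3606\ldots$ and $A=\frac12-B=0.1393\ldots$, and define a
continuous function on $(0,\infty)$ by
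$$\chi(u)=\begin{cases}A\log u&\text{if }u\le1,\\
B\log u&\text{if }1\le u\le2,\\
\frac14+A\log(u/2)&\text{if }u\ge2.\end{cases}$$
Since $(B-A)\log2=\log\kappa_2$, we also have
\begin{equation}\label{chi}
\chi(u)=A\log u+\min\big(1,\max(0,\log_2u)\big)\log\kappa_2.
\end{equation}

\subsection{Pencils}
Let $P$ be a plane. A \emph{pencil} is a linear map
$\varphi\colon W\to P\otimes R$. Its \emph{transpose}
$R^\vee\to P\otimes W^\vee$ is given by the same tensor. For $k\ge0$, we say
that $\varphi$ has type $\mathsf L_k$ if there are bases $(e,f)$ of $P$,
$(w_0,\ldots,w_k)$ of $W$ and $(y_1,\ldots,y_k)$ of $R$ such that
$$\varphi(w_j)=e\otimes y_{j+1}+f\otimes y_j\qquad(\text{with }y_0=y_{k+1}=0).$$
We say that it has type $\mathsf L'_k$ if there are bases $(e,f)$,
$(w_1,\ldots,w_k)$ and $(y_0,\ldots,y_k)$ such that
$$\varphi(w_j)=e\otimes y_{j-1}+f\otimes y_j.$$
Transposition exchanges these two types, and both are injective for $k\ge1$.
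Finally $\varphi$ has type $\mathsf J$ if it is nonzero and $\dim W=\dim R=1$.

By Kronecker's theorem~\cite[Chapter~XII]{Gan}, every pencil over $\qb$ is a
direct sum of pencils of types $\mathsf L_k$ and $\mathsf L'_k$ and of Jordan
blocks. The latter are successive extensions of pencils of type $\mathsf J$.
This decomposition ignores the norms.

For $1/2\le\alpha\le2$ put
$$\psi_P(\alpha)=\begin{cases}-\log\Lambda(P)&\text{if }\alpha=1,\\
\hmu(P)-\frac14+\chi(\alpha)&\text{otherwise}.\end{cases}$$

\begin{lemma}\label{Lpencil}
Let $W$ and $R$ be bundles and let $\varphi\colon W\to P\otimes R$ be a
contraction of type $\mathsf J$, $\mathsf L_k$ or $\mathsf L'_k$, with $k\ge1$.
If $\alpha=\dim W/\dim R$, then $\hmu(W)\le\hmu(R)+\psi_P(\alpha)$.
\end{lemma}

\begin{proof}
In type $\mathsf J$ the image is $L\otimes R$ for a line $L\subset P$, and
$\hmu(L)\le-\log\Lambda(P)$. In type $\mathsf L_1$ the map is bijective and
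$\psi_P(2)=\hmu(P)$. We treat the remaining types, for all planes at once, in
the order $\mathsf L'_1,\mathsf L_2,\mathsf L'_2,\ldots$ We move along this
list by alternating transposes and annihilators, as with the reflection
functors of~\cite{BGP}.

Suppose that $\varphi$ has type $\mathsf L'_k$, so that $\alpha=k/(k+1)$. Its
transpose is an isomorphism from $R^\vee$ onto a subspace
$T\subset P\otimes W^\vee$. At a finite place the transpose has the same norm
as $\varphi$, hence norm at most $1$. At an archimedean place it has the same
Hilbert--Schmidt norm as $\varphi$, which is at most $\sqrt k$. The product of
its $k+1$ singular values is thus at most $\alpha^{(k+1)/2}$. By
\eqref{degrees}, and by the lemma for the inclusion of $T$, which has type
$\mathsf L_k$, we get
$$-\hmu(R)\le\hmu(T)+\frac12\log\alpha
\le-\hmu(W)+\hmu(P)-\frac14-B\log\alpha+\frac12\log\alpha.$$
This is the required inequality because $A=\frac12-B$.

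Suppose now that $\varphi$ has type $\mathsf L_k$ with $k\ge2$. We may replace
$W$ by its image. The annihilator $W^\perp\subset P^\vee\otimes R^\vee$ has the
basis $f^*\otimes y_j^*-e^*\otimes y_{j+1}^*$ for $1\le j\le k-1$, so its
inclusion has type $\mathsf L'_{k-1}$. From
$\dg W=\dg(P\otimes R)+\dg W^\perp$ and the lemma for this type, we obtain
$$(k+1)\big(\hmu(W)-\hmu(P)-\hmu(R)\big)\le
(k-1)\Big(-\frac14+A\log\Big(1-\frac1k\Big)\Big).$$
We must check that the right side is at most
$(k+1)\big(-\frac14+B\log(1+1/k)\big)$. This amounts to $F(1/k)\ge0$, where
$$F(t)=B(1+t)\log(1+t)-A(1-t)\log(1-t)-t/2.$$
The derivative $F'(t)=B\log(1+t)+A\log(1-t)$ is concave and vanishes at $0$. So
$F$ first increases and then decreases on $[0,1]$. As $F(0)=F(1)=0$, it is
nonnegative there.
\end{proof}

\subsection{Subspaces of a tensor product}
We now put the blocks together.

\begin{prop}\label{Psub}
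Let $P$ be a plane. Let $f$ be either $\chi$ or $\theta\log$ with $\theta\ge0$,
and let $c$ be a real number such that $\psi_P\le c+f$ on $[1/2,2]$. For every
bundle $R$ and every nonzero subspace $W\subset P\otimes R$, there is a nonzero
subspace $U\subset R$ such that
$$\dim U\le2\dim W\quad\text{and}\quad
\hmu(W)\le\hmu(U)+c+f\Big(\frac{\dim W}{\dim U}\Big).$$
\end{prop}

\begin{proof}
Apply Kronecker's theorem to the inclusion of $W$. Since it is injective, no
block has type $\mathsf L_0$. Discard the blocks of type $\mathsf L'_0$, which
contribute nothing to $W$. Order the others by decreasing ratio of dimensions,
and filter the Jordan blocks. We obtain flags
$$0=W_0\subset\cdots\subset W_s=W,\qquad
0=R_0\subset\cdots\subset R_s\subset R$$
with $W_i\subset P\otimes R_i$. Each induced pencil
$W_i/W_{i-1}\to P\otimes(R_i/R_{i-1})$ has one of the types of
Lemma~\ref{Lpencil}, and is a contraction for the quotient norms. The ratios
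$\alpha_i=\dim(W_i/W_{i-1})/\dim(R_i/R_{i-1})$ satisfy
$2\ge\alpha_1\ge\cdots\ge\alpha_s\ge1/2$. In particular $\dim R_s\le2\dim W$.
By Lemma~\ref{Lpencil},
$$\dg W\le\sum_{i=1}^s\alpha_i\dg(R_i/R_{i-1})
+\sum_{i=1}^s\dim(W_i/W_{i-1})\big(c+f(\alpha_i)\big).$$
Put $\alpha_{s+1}=0$, $x_i=\dim R_i/\dim W$ and
$p_i=(\alpha_i-\alpha_{i+1})x_i\ge0$. We have
$\sum_ip_i=\sum_i\alpha_i(x_i-x_{i-1})=1$. Summing by parts and dividing by
$\dim W$, we find
$$\hmu(W)\le\sum_{i=1}^sp_i\hmu(R_i)+c
+\sum_{i=1}^s\alpha_i(x_i-x_{i-1})f(\alpha_i).$$
By Lemma~\ref{Lconvex} in the appendix, the last sum is at most
$\sum_ip_if(1/x_i)$. Thus $\hmu(W)$ is at most a weighted mean of the numbers
$\hmu(R_i)+c+f(1/x_i)$, and one of the $R_i$ serves as $U$.
\end{proof}

\subsection{Consequences}
The two choices of $f$ give the last two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{Tplanes}]
The lower bound is in Proposition~\ref{Pedge}. For any plane $P$, inequality
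\eqref{zhang} gives $\hmu(P)-\frac14\le-\log\Lambda(P)$. So
Proposition~\ref{Psub} applies with $f=\chi$ and $c=-\log\Lambda(P)$.

Let $P_1,\ldots,P_N$ be planes, and let $W_N$ be the line spanned by a nonzero
vector $x\in P_N\otimes\cdots\otimes P_1$. Applying the proposition $N$ times,
we get nonzero subspaces $W_j\subset P_j\otimes\cdots\otimes P_1$, ending with
$W_0=I_1$. The numbers $u_j=\dim W_j/\dim W_{j-1}$ are at least $1/2$, their
product is $1$, and
$$\sum_{j=1}^N\log\Lambda(P_j)-h(x)\le\sum_{j=1}^N\chi(u_j).$$
Put $y_j=\log_2u_j$, so that $y_j\ge-1$ and $\sum_jy_j=0$. By \eqref{chi}, the
right side equals $S\log\kappa_2$ with $S=\sum_{y_j>0}\min(1,y_j)$. If exactly
$k$ of the $y_j$ are positive, then $S\le k$, and also
$S\le\sum_{y_j\le0}|y_j|\le N-k$. Hence $S\le\lfloor N/2\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ttheta}]
Tensor products of subspaces show that
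$\sigma_\theta(P\otimes R)\ge\sigma_\theta(P)+\sigma_\theta(R)$. Note that
$$\sigma_\theta(P)=\max\big(-\log\Lambda(P),\ \hmu(P)-\theta\log2\big).$$
On $[1/2,2]$ we have $\chi(\alpha)-\frac14\le\frac14\log(\alpha/2)$, because the
left side is convex in $\log\alpha$ and equality holds at both ends. If
$\theta\le1/4$, it follows that $\psi_P\le\sigma_\theta(P)+\theta\log$ on this
interval. Proposition~\ref{Psub} with $f=\theta\log$ then gives the reverse
inequality.

Now let $\theta>1/4$. Since $c_2=e^{1/4}$, Theorem~\ref{Tmh} provides a plane
$P$ of slope $0$ such that $\Lambda(P)$ and $\Lambda(P^\vee)$ exceed $2^{1/4}$.
Using the line spanned by the identity, we find
\[\sigma_\theta(P)+\sigma_\theta(P^\vee)<-\frac12\log2
\le\sigma_\theta(P\otimes P^\vee).\qedhere\]
\end{proof}

\begin{coro}\label{Cmixed}
If $n,m\ge1$ are followed by $k\ge0$ entries equal to $2$, then
$$C(n,m,2,\ldots,2)\le\sqrt{\kappa_n\kappa_m\kappa_2^k}.$$
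Equality holds when $n=m$ and $k$ is even.
\end{coro}

\begin{proof}
Write $\sigma=\sigma_{1/4}$. Applying \eqref{zhang} to the subspaces of a
bundle $E$, we get $\sigma(E)\le\frac12\log\kappa_{\dim E}-\log\Lambda(E)$.
Lemma~\ref{Lrank} gives $-\log\Lambda(E\otimes R)\le\sigma(E)+\sigma(R)$. Take
for $R$ the tensor product of all the factors but the first, and expand
$\sigma(R)$ by Theorem~\ref{Ttheta}. This proves the inequality. The case of
equality follows from Proposition~\ref{Pedge}.
\end{proof}

\section{Appendix: a convexity inequality}

For a concave function $f$, the inequality below is a form of Jensen's
inequality. The function $\chi$ is not concave at $1$, and this corner is what
makes Theorem~\ref{Tplanes} exact for odd $N$. We give $xf(1/x)$ the value $0$
at $x=0$.

\begin{lemma}\label{Lconvex}
Let $2\ge\alpha_1\ge\cdots\ge\alpha_s\ge1/2$ and $\alpha_{s+1}=0$. Let
$0=x_0\le x_1\le\cdots\le x_s$ satisfy $\sum_i\alpha_i(x_i-x_{i-1})=1$. For
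$f=\log$ and for $f=\chi$ we have
$$J_f(x):=\sum_{i=1}^s(\alpha_i-\alpha_{i+1})x_if(1/x_i)
-\sum_{i=1}^s\alpha_i(x_i-x_{i-1})f(\alpha_i)\ge0.$$
\end{lemma}

\begin{proof}
Fix the $\alpha_i$. The admissible vectors $x$ form a simplex $\Sigma$. Its
vertices are the vectors whose nonzero coordinates are all equal. If the first
of these has index $j$, their common value is $1/\alpha_j$, and $J_f(x)=0$. As
$J_{\log}$ is concave, it is nonnegative on $\Sigma$.

The function $\chi$ is concave on $(0,1]$ and on $[1,\infty)$. Hence
$x\chi(1/x)$ is concave on $[0,1]$ and on $[1,\infty)$. It follows that $J_\chi$
is concave on each of the polytopes
$$\{x\in\Sigma\,;\ x_i\le1\text{ for }i\le j,\ x_i\ge1\text{ for }i>j\}
\qquad(0\le j\le s),$$
which cover $\Sigma$. We may therefore assume that $x$ is a vertex of one of
them. Its coordinates then take at most one value outside $\{0,1\}$: two such
values could be moved slightly, in either direction along some line, while
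keeping the linear constraint. The case of a single nonzero value has been
treated. So the nonzero coordinates take two values $y<z$, one of which is $1$.
Let $b$ and $a$ be the values of $\alpha_i$ at the first indices where $x_i=y$
and $x_i=z$ respectively. Then $1/2\le a\le b\le2$, $by+a(z-y)=1$, and
$$J_f(x)=(b-a)yf(1/y)+azf(1/z)-byf(b)-a(z-y)f(a).$$

If $y=1$, then $b<1$. All the arguments of $f$ are at most $1$, so
$J_\chi(x)=AJ_{\log}(x)\ge0$.

If $z=1$, then either $a=b=1$ and $J_\chi(x)=0$, or $a<1<b$. In the latter case
$u:=1/y=(b-a)/(1-a)\ge b$ and $y(b-1)=(1-y)(1-a)$. In terms of the positive
increasing function $\omega(t)=t\log t/(t-1)$, we find
$$\frac{J_\chi(x)}{y(b-1)}=\frac{u\chi(u)}{u-1}-B\omega(b)+A\omega(a).$$
If $u\le2$, the first term is $B\omega(u)\ge B\omega(b)$ and we are done.
Suppose $u>2$. We have
$$B\omega(b)-A\omega(a)\le B\omega(2)-A\omega(1/2)=\frac12-A\log2=:A'.$$
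It remains to check that $\chi(u)\ge A'(1-1/u)$, that is,
$A\log u+A'/u\ge1/4$. The minimum of the left side over $u>0$ is
$A(1+\log(A'/A))$. Since $A'=0.403\ldots>eA$, this minimum exceeds
$2A=0.278\ldots$, which completes the proof.
\end{proof}

\end{document}
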